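\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\ell}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMCC}{\textsc{Min-Max Cycle Cover}}
\newcommand{\LC}{\textsc{Label Cover}}

\title{Sharing a Tour among Many Salesmen:\\
Min-Max Cycle Cover Is Hard to Approximate below $1+\ln 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MMCC, the points of a metric space have to be covered by $k$ closed tours
so that the longest tour is as short as possible. The problem has
constant-factor approximation algorithms, and the known lower bounds leave open
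whether the ratio $3/2$ can be reached. We prove that it cannot.
\begin{enumerate}
\item[(1)] Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm
achieves a ratio below $1+\ln 2>1.693$. This holds on unweighted graphs of
bounded degree, both without depots and with multiple depots.
\item[(2)] Under the same assumption, no polynomial-time algorithm finds
$\beta k$ tours, each at most $\alpha$ times as long as the optimum, if
$\alpha\beta<1+\ln 2$.
\end{enumerate}
Both statements come from a lower bound on the total length of a cover by short
tours. For that quantity we determine the threshold exactly.
\begin{enumerate}
\item[(3)] Suppose that a graph can be covered by $k$ tours of length at most a
constant $Q$. A cover by $O(k)$ tours of length $O(Q)$ and total length at most
$\rho kQ$ can be found in polynomial time if $\rho>1+\ln 2$. For
$\rho<1+\ln 2$ and a suitable $Q$, finding one is NP-hard.
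\end{enumerate}
\end{abstract}

\section{Introduction}

We study the problem of dividing the work of a traveling salesman among $k$
vehicles so that the last vehicle returns as early as possible. Frederickson,
Hecht, and Kim~\cite{FHK} considered it for vehicles that share one depot. In
\MMCC, each vehicle may start anywhere. In its multi-depot variants, each
vehicle starts and ends at one of several given depots. Formal definitions are
given in Section~\ref{sec:prel}.

The problem has seen a sequence of approximation algorithms. Doubling the tree
covers of Even et al.~\cite{EGKRS} or of Arkin, Hassin, and Levin~\cite{AHL}
gives a ratio of essentially $8$, and the tree covers of Khani and
Salavatipour~\cite{KS} give essentially $6$. Jorati~\cite{Jorati} and Xu, Liang,
and Lin~\cite{XLL} obtained $16/3+\eps$, and Yu and Liu~\cite{YL} obtained~$5$.
For fixed $k$, Farbstein and Levin~\cite{FL} reach $4+\eps$.

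Much less is known in the other direction. Lower bounds for this family of
problems were proved by Xu and Wen~\cite{XW} and by Xu, Xu, and Zhu~\cite{XXZ}.
The factor usually quoted for \MMCC\ is $4/3$, and the largest one we are aware
of is $3/2$; see~\cite[Section~2.2]{Patrol} for a recent account. These bounds
are compatible with a $3/2$-approximation, that is, with an extension of
Christofides' guarantee~\cite{Chr} to any number of vehicles.

\subparagraph{Our Results.}
We rule out such an algorithm, with room to spare.

\begin{theorem}[\textbf{Inapproximability}]\label{thm:main}
Let $\rho<1+\ln 2$. Unless $\mathrm P=\mathrm{NP}$, neither \MMCC\ nor any of
its multi-depot variants has a polynomial-time $\rho$-approximation algorithm.
This holds even for shortest-path metrics of unweighted graphs whose maximum
degree is bounded by a constant depending on $\rho$.
\end{theorem}

The bound degrades only proportionally if the algorithm is given more vehicles
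than the optimum.

\begin{theorem}[\textbf{Additional Vehicles}]\label{thm:bi}
Let $\alpha,\beta>0$ with $\alpha\beta<1+\ln 2$. Unless
$\mathrm P=\mathrm{NP}$, no polynomial-time algorithm covers every instance of
\MMCC\ by at most $\beta k$ cycles of length at most $\alpha\cdot\mathrm{OPT}$
each, where $\mathrm{OPT}$ is the optimum for $k$ cycles.
\end{theorem}

Both theorems follow from a single gap result. An \emph{$(m,L)$-cover} of a
graph is a family of at most $m$ closed walks, each of length at most $L$, that
together visit every vertex.

\begin{theorem}[\textbf{Hardness for the Total Length}]\label{thm:gap}
For every $\eps>0$ and every positive integer $C$, there are constants $Q$ and
$\Delta$ for which the following holds. Given a connected graph $G$ of maximum
degree at most $\Delta$ and a set $D$ of $k$ vertices, it is NP-hard to
distinguish between two cases.
\begin{description}
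\item[Yes:] $G$ has a $(k,Q)$-cover by vertex-disjoint walks, each of which
visits exactly one vertex of $D$.
\item[No:] Every $(Ck,CQ)$-cover of $G$ has total length greater than
$(1+\ln 2-\eps)kQ$.
\end{description}
\end{theorem}

A simple algorithm shows that the constant in Theorem~\ref{thm:gap} is the
right one.

\begin{theorem}[\textbf{Algorithm for the Total Length}]\label{thm:alg}
For every $\eps>0$, there is a constant $C$ such that, for every fixed positive
integer $Q$, the following can be done in polynomial time. Given $k$ and a
connected graph that has a $(k,Q)$-cover, compute a $(Ck,CQ)$-cover of total
length at most $(1+\ln 2+\eps)kQ$.
\end{theorem}

We do not determine the approximability of the min-max objective itself. A gap
remains between Theorem~\ref{thm:main} and the algorithms listed above, and our
construction says nothing about a single depot.

\subparagraph{Related Techniques.}
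Our reduction begins with Feige's construction for maximum
coverage~\cite{Feige}. Minimizing an expression such as $\gamma+2e^{-\gamma}$
over the number of chosen sets goes back to the facility location lower bound
of Guha and Khuller~\cite{GK}, and the same expression appears in the analysis
of a vehicle routing algorithm by Friggstad et al.~\cite{FMRS}. Passing to
instances of large girth is a known tool for constraint
satisfaction~\cite{FV,Kun} and for network design~\cite{AZ}. Finally, we charge
a tour to the cycles it contains and to the edges it doubles. This accounting
is standard for graphic TSP, and Frei et al.~\cite{Frei} use it to prove
APX-hardness on cubic bipartite graphs.

\medskip
Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:overview}
explains the arguments informally. The lower bounds are proved in
Section~\ref{sec:hard} and the algorithm is given in Section~\ref{sec:alg}.

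\section{Formal Definitions and Preliminaries}\label{sec:prel}

\subparagraph{General Definitions.}
We write $[n]=\{1,\dots,n\}$. Graphs are undirected and unweighted. A
\emph{tour} is a closed walk, where a single vertex counts as a tour of length
zero. The length of a tour $T$ is denoted by $\len(T)$. Its \emph{support} is
the subgraph formed by the vertices and edges that it uses. In a multigraph,
two parallel edges form a cycle.

Given a finite set of symbols, a \emph{word} is a sequence of symbols and formal
inverses of symbols. It is \emph{reduced} if no symbol stands next to its own
inverse. If every symbol denotes a permutation of $[N]$, then a word acts on
$[N]$ by applying its letters in order.

\subparagraph{Problem Related Definitions.}
A \emph{cycle} in a metric space is a cyclic sequence of points. Its length is
the sum of the distances between consecutive points.

\begin{center}
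\fbox{\begin{tabular}{@{}lp{0.74\textwidth}@{}}
\multicolumn{2}{@{}l}{\textbf{Optimization Problem} \MMCC}\\[2pt]
\textbf{Instance} & A finite metric space and a positive integer $k$.\\
\textbf{Solution} & At most $k$ cycles that together contain every point.\\
\textbf{Goal} & Minimize the largest length of a cycle.
\end{tabular}}
\end{center}

In the \emph{multi-depot variants}, a set $D$ of points is also given and every
cycle must contain a point of $D$. One may require in addition that every cycle
contains exactly one depot, that the cycles are disjoint, or that $|D|=k$ and
every depot has its own cycle. In the shortest-path metric of a graph, every
cycle expands into a tour of the same length. Conversely, the vertex set of a
tour carries a cycle that is not longer than the tour.

The following observation is the only property of tours that we need.

\begin{proposition}\label{prop:tour}
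Let $T$ be a tour with support $F$. Suppose that $c$ edges of $F$ lie on cycles
of $F$ and that $v$ vertices of $F$ lie on no cycle of $F$. Then
$\len(T)\ge c+2(v-1)$.
\end{proposition}
\begin{proof}
Root a spanning tree of $F$ at any vertex. If a vertex other than the root lies
on no cycle, then the edge to its parent is a bridge of $F$. Thus $F$ has at
least $v-1$ bridges, and $T$ traverses each of them at least twice.
\end{proof}

\subparagraph{Label Cover.}
An instance of \LC\ consists of a bipartite graph with sides $U$ and $W$, label
sets $\Sigma$ and $\Sigma'$, and a map $\pi_e\colon\Sigma\to\Sigma'$ for every
edge $e$. A labeling assigns labels from $\Sigma$ to $U$ and labels from
$\Sigma'$ to $W$. It \emph{satisfies} the edge $e=uw$ if $\pi_e$ maps the label
of $u$ to the label of $w$. We use the PCP theorem~\cite{ALMSS} and the parallel
repetition theorem~\cite{Raz} in their regular form, which is obtained from
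Feige's problem 3SAT-5~\cite{Feige}.

\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:lc}
For every $\delta>0$, there are finite sets $\Sigma,\Sigma'$ and constants
$d_U,d_W$ such that the following is NP-hard. Given a \LC\ instance with these
label sets, in which all vertices of $U$ have degree $d_U$ and all vertices of
$W$ have degree $d_W$, decide whether some labeling satisfies all edges or no
labeling satisfies more than a $\delta$-fraction of them.
\end{theorem}

\subparagraph{Two Inequalities.}
The function $s\mapsto s+2e^{-s}$ is convex and has its minimum at $s=\ln 2$.
Hence
\begin{equation}\label{eq:min}
s+2e^{-s}\ge 1+\ln 2\qquad\text{for all real } s.
\end{equation}
We also use Hoeffding's inequality for sampling without
replacement~\cite{Hoe}. If $Y\subseteq[N]$ is fixed and $A\subseteq[N]$ is a
uniformly random set of a given size, then for every $\lambda>0$,
\begin{equation}\label{eq:hoe}
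\Pr\bigl[\,|A\cap Y|<|A|\,|Y|/N-\lambda N\,\bigr]\le \exp(-2\lambda^2N).
\end{equation}

\section{Overview of Results}\label{sec:overview}

\subsection{Inapproximability Results}

Consider a set system with $kQ$ elements and sets of size $Q$. Turn it into a
graph on the elements by running a cycle, which we call a \emph{ring}, through
every set. If $k$ sets partition the elements, then their rings form a
$(k,Q)$-cover.

Now suppose that any $\gamma k$ sets miss about an $e^{-\gamma}$-fraction of the
elements, as in Feige's instances. Suppose also that the rings are the only
short cycles of the graph. A short tour then consists of rings and doubled
edges. It pays one unit for each vertex of a ring and two units for each other
vertex. If all tours together use $\gamma k$ rings, then their total length is
about $(\gamma+2e^{-\gamma})kQ$ or more, and~\eqref{eq:min} applies.

The difficulty is to have both properties at once. The graph of Feige's set
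system has many short cycles besides the rings, and a tour can follow them from
one set to another at no extra cost. We remove these cycles by a lift, which
replaces every set and every element by $N$ copies. A solution can then choose
any portion of the copies of a set. We therefore first show, in
Section~\ref{sec:frac}, that the set system is hard even against fractional
choices, provided that different sets cover an element independently.

To enforce this independence, we duplicate every element $M$ times before
lifting and use different permutations for the duplicates. For large $M$, no
choice of copies can be correlated with most of these permutations. Duplication
increases $Q$, and with it the girth that we need. This is not circular, since
$M$ can be fixed first and the girth is then obtained by choosing $N$ large. A
constant number of permutations suffices for the whole instance, so the
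reduction is deterministic. They are constructed in Section~\ref{sec:perm}, and
the graph is built in Section~\ref{sec:tours}.

\subsection{Algorithm for the Total Length}

The algorithm follows the strategy that minimizes~\eqref{eq:min}. It greedily
picks about $k\ln 2$ tours, which visit half of the vertices, and attaches the
other half by doubled trees. A tour that becomes too long is cut into pieces.
The cost of cutting is small compared with the trees that made it necessary.

\section{Inapproximability Results}\label{sec:hard}

The aim of this section is to prove Theorem~\ref{thm:gap}.
Theorems~\ref{thm:main} and~\ref{thm:bi} are derived from it in
Section~\ref{sec:cor}.

\subsection{Hardness for Fractional Covering}\label{sec:frac}

We describe set systems in a way that allows an element to occur in a set more
than once. An \emph{$(f,q)$-system} consists of finite sets $U$, $\Sigma$, and
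$X$ with $|\Sigma|\le f$ and $|X|=q|U|$. Every \emph{element} $y\in X$ has at
most $f$ \emph{slots}, numbered from $1$. Every slot points to a \emph{pair}
$P\in U\times\Sigma$, and exactly $q$ slots point to each pair. We write
$P(y,s)$ for the pair to which slot $s$ of $y$ points.

The system is \emph{exact} if there is a map $a\colon U\to\Sigma$ such that
every element has exactly one slot pointing to a pair of the form $(u,a(u))$.
For $x\in[0,1]^{U\times\Sigma}$, let
\[
\gamma(x)=\frac1{|U|}\sum_{P}x_P
\qquad\text{and}\qquad
\varphi(x)=\frac1{|X|}\sum_{y\in X}\ \prod_{s}\bigl(1-x_{P(y,s)}\bigr),
\]
where the product ranges over the slots of $y$.

\begin{lemma}\label{lem:frac}
For every $\eta\in(0,1/2)$, there are constants $f$ and $q$ such that it is
NP-hard to distinguish exact $(f,q)$-systems from $(f,q)$-systems in which
\begin{equation}\label{eq:frac}
\gamma(x)+2\varphi(x)\ge 1+\ln 2-4\eta
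\qquad\text{for all } x\in[0,1]^{U\times\Sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lceil 2/\eta\rceil$ and $\delta=\eta/(2h^4)$, and take an instance from
Theorem~\ref{thm:lc}. A \emph{star} is a tuple $\tau=(w,e_1,\dots,e_h)$, where
$w\in W$ and $e_j=u_jw$ is an edge for each $j\in[h]$. Edges may be repeated.
For every star $\tau$ and every map $z\colon\Sigma'\to[h]$, we create an element
$(\tau,z)$. For every $j\in[h]$ and $a\in\Sigma$ with $z(\pi_{e_j}(a))=j$, this
element receives one slot, which points to $(u_j,a)$.

An element has at most $f=h|\Sigma|$ slots. To specify a slot that points to
$(u,a)$, we choose an edge at $u$, its position $j$, the other $h-1$ edges of
the star, and the values of $z$ on all labels but one. Hence there are
\[
q=d_U\cdot h\cdot d_W^{\,h-1}\cdot h^{|\Sigma'|-1}
\]
such slots. Since $|W|d_W=|U|d_U$, we have
$|X|=|W|\,d_W^{\,h}\,h^{|\Sigma'|}=q|U|$. We have thus constructed an
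$(f,q)$-system in polynomial time.

\begin{claim}
If some labeling satisfies all edges, then the system is exact.
\end{claim}
\begin{proof}
Let $a(u)$ be the label of $u$. Consider an element $(\tau,z)$ and let $b$ be
the label of the vertex $w$ of $\tau$. Then $\pi_{e_j}(a(u_j))=b$ for all $j$.
So the element has a slot for $j$ and $a(u_j)$ if and only if $j=z(b)$.
\end{proof}

For the rest of the proof, suppose that no labeling satisfies more than a
$\delta$-fraction of the edges, and fix $x$. For $u\in U$, an edge $e=uw$, and
$b\in\Sigma'$, let
\[
\mu_u=\sum_{a\in\Sigma}x_{(u,a)}
\qquad\text{and}\qquad
p_{e,b}=\sum_{a\colon\pi_e(a)=b}x_{(u,a)}.
\]
For a star $\tau$, let
\[
t(\tau)=\frac1h\sum_{j=1}^h\mu_{u_j}
\qquad\text{and}\qquad
r_b(\tau)=\frac1h\sum_{j=1}^h\min\{1,p_{e_j,b}\},
\]
and observe that $\sum_b r_b(\tau)\le t(\tau)$. We call $\tau$ \emph{bad} if
$t(\tau)<2$ and $r_b(\tau)>\eta$ for some $b$.

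\begin{claim}\label{cl:bad}
At most an $\eta$-fraction of the stars are bad.
\end{claim}
\begin{proof}
Call $u$ \emph{light} if $\mu_u\le 2h$. For $e=uw$, let
$\tilde p_{e,b}=p_{e,b}$ if $u$ is light and $\tilde p_{e,b}=0$ otherwise. For
every $u$, fix a probability distribution on $\Sigma$. If $u$ is light, choose
it so that every label $a$ has probability at least $x_{(u,a)}/(2h)$.

We define a random labeling. Each $u$ draws a label from its distribution. Each
$w$ picks a uniformly random incident edge $e'=u'w$, makes a new, independent
draw from the distribution of $u'$, and takes the image under $\pi_{e'}$. For a
uniformly random star, the expected fraction of satisfied edges is at least
$(2h)^{-2}\,\E\sum_b\tilde p_{e_1,b}\,\tilde p_{e_2,b}$. This fraction is at
most $\delta$. By symmetry, the nonnegative random variable
\[
A=\sum_{i\ne j}\ \sum_b\tilde p_{e_i,b}\,\tilde p_{e_j,b},
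\]
where the first sum is over ordered pairs, satisfies $\E A\le 4h^4\delta$.

If $\tau$ is bad, then $t(\tau)<2$, so all $u_j$ are light. Take $b$ with
$r_b(\tau)>\eta$, and let $m_j=\min\{1,p_{e_j,b}\}$ and
$m=\sum_j m_j>h\eta\ge2$. Then $A\ge m^2-\sum_j m_j^2\ge m^2-m\ge2$. By Markov's
inequality, a star is bad with probability at most $2h^4\delta=\eta$.
\end{proof}

Let $\varphi_\tau$ be the average of $\prod_s(1-x_{P(y,s)})$ over the elements
$y=(\tau,z)$ that belong to a star~$\tau$.

\begin{claim}\label{cl:good}
If $\tau$ is not bad, then $t(\tau)+2\varphi_\tau\ge(1-\eta)(1+\ln 2)$.
\end{claim}
\begin{proof}
This is clear if $t(\tau)\ge2$. Otherwise $r_b(\tau)\le\eta$ for all $b$. The
values $z(b)$ of a uniformly random map $z$ are independent, so
\[
\varphi_\tau
=\prod_{b\in\Sigma'}\ \frac1h\sum_{j=1}^h\
 \prod_{a\colon\pi_{e_j}(a)=b}\bigl(1-x_{(u_j,a)}\bigr)
\ \ge\ \prod_{b\in\Sigma'}\bigl(1-r_b(\tau)\bigr).
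\]
For $0\le r\le\eta$, we have $1-r\ge\exp(-r/(1-\eta))$. With
$s=t(\tau)/(1-\eta)$, this gives $\varphi_\tau\ge e^{-s}$. Therefore
$t(\tau)+2\varphi_\tau\ge(1-\eta)(s+2e^{-s})$, and the claim follows
from~\eqref{eq:min}.
\end{proof}

In a uniformly random star, every $u_j$ is uniformly distributed on $U$. Hence
$\E\,t(\tau)=\gamma(x)$, and clearly $\E\,\varphi_\tau=\varphi(x)$.
Claims~\ref{cl:bad} and~\ref{cl:good} now give
$\gamma(x)+2\varphi(x)\ge(1-\eta)^2(1+\ln2)\ge1+\ln2-4\eta$.
\end{proof}

\subsection{A Family of Permutations}\label{sec:perm}

The next lemma provides the permutations for the lift. It is important that the
condition on $M$ does not involve $g$.

\begin{lemma}\label{lem:perm}
Let $\eta,\theta\in(0,1)$, and let $\chi,f,g,M$ be positive integers with
$M\ge f^3/\eta^3$. There are an integer $N$ and permutations $\sigma_{c,t,s}$ of
$[N]$, for $(c,t,s)\in[\chi]\times[M]\times[f]$, with the following properties.
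\begin{enumerate}
\item[(a)] For all $c\in[\chi]$ and $Y_1,\dots,Y_f\subseteq[N]$, the number of
pairs $(t,i)\in[M]\times[N]$ such that $\sigma_{c,t,s}(i)\notin Y_s$ for all
$s\in[f]$ is at least
\[
MN\Bigl(\,\prod_{s=1}^f\bigl(1-|Y_s|/N\bigr)-2\eta\Bigr).
\]
\item[(b)] At most $\theta N$ indices $i\in[N]$ are fixed by some nonempty
reduced word of length at most $2g$ in the symbols $\sigma_{c,t,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the permutations independently and uniformly at random. We show that each
property fails with probability tending to $0$ as $N\to\infty$.

For (a), fix $c$ and $Y_1,\dots,Y_f$, and let $\Pi=\prod_s(1-|Y_s|/N)$. For a
given $t$, let $A_0=[N]$ and
$A_s=\{i\in A_{s-1}:\sigma_{c,t,s}(i)\notin Y_s\}$. Conditioned on $A_{s-1}$,
the set $\sigma_{c,t,s}(A_{s-1})$ is a uniformly random set of its size.
By~\eqref{eq:hoe}, the inequality
\[
|A_s|\ge|A_{s-1}|\,(1-|Y_s|/N)-\eta N/f
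\]
fails with probability at most $\exp(-2\eta^2N/f^2)$. If it holds for all $s$,
then $|A_f|\ge(\Pi-\eta)N$. Call $t$ \emph{deficient} if $|A_f|<(\Pi-\eta)N$.
These events are independent for different $t$, and each has probability at most
$p=f\exp(-2\eta^2N/f^2)$. For large $N$ we have $p\le1$, so more than $\eta M$
values of $t$ are deficient with probability at most $2^Mp^{\eta M}$. If at most
$\eta M$ values are deficient, then the number of pairs in~(a) is at least
$(1-\eta)MN\max\{0,\Pi-\eta\}\ge MN(\Pi-2\eta)$. A union bound over $c$ and the
sets $Y_s$ shows that (a) fails with probability at most
\[
\chi\,2^{fN}\cdot2^Mf^{\eta M}\exp(-2\eta^3MN/f^2)
\le\chi\,2^Mf^{\eta M}\,(2/e^2)^{fN},
\]
which tends to $0$.

For (b), we use the exposure argument of Broder and Shamir~\cite{BS}. Fix an
index $i_0$ and a reduced word of length $l$ with $1\le l\le2g$. Follow the
trajectory $i_0,i_1,\dots,i_l$, revealing values of the permutations only when
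they are needed. Suppose that $i_0,\dots,i_{r-1}$ are distinct. The only
revealed value that involves $i_{r-1}$ is the one from the preceding step, if
there is one. It does not determine $i_r$, because the word is reduced. So $i_r$
is uniform among at least $N-l$ possibilities, and it repeats an earlier index
with probability at most $l/(N-l)$. It follows that $i_l=i_0$ with probability
at most $4g^2/(N-2g)$. The number of words under consideration does not depend
on $N$. Thus the expected number of indices fixed by at least one of them stays
bounded as $N\to\infty$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Hardness for Tours}\label{sec:tours}

We can now carry out the main construction.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose a rational $\eta$ with $0<\eta<\min\{\eps/10,\,1/2\}$, and let $f$ and
$q$ be given by Lemma~\ref{lem:frac}. We set, in this order,
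\[
\chi=fq+1,\quad
M=\Bigl\lceil\max\Bigl\{\frac{f^3}{\eta^3},\frac{2C+2}{\eta}\Bigr\}\Bigr\rceil,
\quad Q=Mq+1,\quad g=CQ,\quad \theta=\frac{\eta}{f+2}.
\]
Let $N$ and the permutations $\sigma_{c,t,s}$ be given by Lemma~\ref{lem:perm}.
All these objects are independent of the input, so they can be built into the
reduction. Call an index \emph{unsafe} if it is fixed by a word as in
Lemma~\ref{lem:perm}(b).

Let an $(f,q)$-system $(U,\Sigma,X)$ be given. We also give each $u\in U$ a list
of $|\Sigma|\le f$ slots, one pointing to each pair $(u,a)$. Every member of
$X\cup U$ then shares a pair with at most $fq$ other members. We greedily
compute a coloring $c\colon X\cup U\to[\chi]$ in which distinct members with
slots pointing to a common pair have distinct colors.

The \emph{carriers} are the members of $(X\times[M])\cup U$. A carrier $(y,t)$
has its own copy of the slots of $y$, and its slot $s$ is given the symbol
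$\sigma_{c(y),t,s}$. Slot $s$ of a carrier $u\in U$ is given the symbol
$\sigma_{c(u),1,s}$. By the choice of the coloring,
\begin{equation}\label{eq:symbols}
\text{distinct slots with a common carrier or a common pair have distinct
symbols.}
\end{equation}

We next define a bipartite multigraph $H_0$. On one side it has a \emph{point}
$(v,i)$ for every carrier $v$ and every $i\in[N]$. On the other side it has a
\emph{block} $(P,i)$ for every pair $P$ and every $i\in[N]$. If a slot of $v$
has the symbol $\sigma$ and points to $P$, then we join $(v,i)$ to
$(P,\sigma(i))$ for every $i\in[N]$. The points in $D=U\times[N]$ are the
\emph{depots}, and we let $k=|D|=|U|N$. Every point has degree at most $f$.
Every block has degree exactly $Q$, and exactly one of its edges leads to a
depot. The number of points that are not depots is $MN|X|=k(Q-1)$.

Let $H$ be obtained from $H_0$ by deleting every point $(v,i)$ that is not a
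depot and whose index $i$ is unsafe. The number $Z$ of deleted points satisfies
\begin{equation}\label{eq:Z}
Z\le\theta kQ.
\end{equation}

\begin{claim}\label{cl:girth}
$H$ has no cycle with at most $2g$ edges.
\end{claim}
\begin{proof}
Consider such a cycle. Only one edge of each block leads to a depot, so the
cycle contains a point $(v,i)$ that is not a depot. Traverse the cycle starting
from this point. A step from a point to a block applies the symbol of the
corresponding slot to the index, and a step from a block to a point applies its
inverse. This gives a nonempty word of length at most $2g$ that fixes $i$. Two
consecutive edges come from distinct slots with a common carrier or a common
pair. By~\eqref{eq:symbols}, the word is reduced. Hence $i$ is unsafe and
$(v,i)$ was deleted, a contradiction.
\end{proof}

In particular, $H$ has no parallel edges, and two blocks have at most one common
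neighbor. The vertices of $G$ are the points of $H$. For every block $B$, we add
to $G$ a \emph{ring} $R_B$ on the neighbors of $B$ in $H$. If there are at least
three neighbors, then $R_B$ is a cycle through them in an arbitrary order. If
there are two, it is an edge, and if there is one, it is a single vertex. The
rings are pairwise edge-disjoint. Finally, we pick one vertex from each
connected component and join the picked vertices by a path. The edges of this
path are bridges. The resulting graph $G$ is connected, has maximum degree at
most $\Delta=2f+2$, and can be computed in polynomial time.

\begin{claim}\label{cl:rings}
Every cycle of $G$ of length at most $g$ is a ring.
\end{claim}
\begin{proof}
Every edge of such a cycle $K$ belongs to exactly one ring. If all its edges
belong to the same ring, then $K$ is that ring. Otherwise, cut $K$ into maximal
paths that each lie in one ring. Let these rings be $R_{B_1},\dots,R_{B_r}$ in
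cyclic order, and let $v_j$ be the first vertex of the $j$th path. Here
$2\le r\le g$, the vertices $v_j$ are distinct, and cyclically consecutive
blocks are distinct. Thus $v_1B_1v_2B_2\cdots v_rB_rv_1$ is a closed walk in $H$
that never immediately reverses an edge. It contains a cycle with at most $2g$
edges, contrary to Claim~\ref{cl:girth}.
\end{proof}

It remains to check the two cases of Lemma~\ref{lem:frac}. We begin with the
simpler one.

\begin{claim}\label{cl:yes}
If the system is exact, then $(G,D)$ is a yes-instance.
\end{claim}
\begin{proof}
Let $a\colon U\to\Sigma$ witness exactness, and select the $k$ blocks
$((u,a(u)),i)$ with $u\in U$ and $i\in[N]$. Every carrier, including those in
$U$, has exactly one slot pointing to a pair of the form $(u,a(u))$. So every
point has exactly one selected neighbor, and the rings of the selected blocks
partition $V(G)$. Each of these rings contains exactly one depot and is the
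support of a tour of length at most $Q$.
\end{proof}

\begin{claim}\label{cl:no}
If the system satisfies~\eqref{eq:frac}, then $(G,D)$ is a no-instance.
\end{claim}
\begin{proof}
Let $T_1,\dots,T_m$ be a $(Ck,CQ)$-cover of $G$. A cycle in the support of a
tour $T_j$ has length at most $\len(T_j)\le g$, so it is a ring by
Claim~\ref{cl:rings}. Let $\mathcal B$ be the set of blocks whose ring is a
cycle in the support of some $T_j$. Let $n_0$ be the number of vertices of $G$
that lie on none of these rings. Each of these vertices is visited by some tour
and lies on no cycle of its support. Summing Proposition~\ref{prop:tour} over
the tours gives
\begin{equation}\label{eq:total}
\sum_{j=1}^m\len(T_j)\ \ge\ \sum_{B\in\mathcal B}|E(R_B)|+2n_0-2Ck.
\end{equation}

For a pair $P$, let $Y_P=\{i:(P,i)\in\mathcal B\}$ and $x_P=|Y_P|/N$. Then
$|\mathcal B|=k\gamma(x)$. For $B\in\mathcal B$, the length of $R_B$ is the
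degree of $B$ in $H$. This degree was $Q$ in $H_0$, and at most $fZ$ edges were
deleted in total. Therefore
\begin{equation}\label{eq:cyc}
\sum_{B\in\mathcal B}|E(R_B)|\ge kQ\,\gamma(x)-fZ.
\end{equation}

Now fix an element $y\in X$. The point $((y,t),i)$ has no neighbor in
$\mathcal B$ if and only if $\sigma_{c(y),t,s}(i)\notin Y_{P(y,s)}$ for every
slot $s$ of $y$. We apply Lemma~\ref{lem:perm}(a) with the color $c(y)$ and the
sets $Y_{P(y,s)}$, padded with empty sets if $y$ has fewer than $f$ slots. It
shows that $H_0$ has at least
\[
MN\Bigl(\prod_s\bigl(1-x_{P(y,s)}\bigr)-2\eta\Bigr)
\]
such points. We sum over $y$ and subtract the deleted points. Using
$MN|X|=k(Q-1)$ and $\varphi(x)\le1$, we obtain
\begin{equation}\label{eq:n0}
n_0\ge k(Q-1)\bigl(\varphi(x)-2\eta\bigr)-Z
\ge kQ\bigl(\varphi(x)-2\eta\bigr)-k-Z.
\end{equation}

By~\eqref{eq:Z}, we have $(f+2)Z\le\eta kQ$. Since $Q\ge M$, we also have
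$(2C+2)k\le\eta kQ$. Substituting~\eqref{eq:cyc} and~\eqref{eq:n0}
into~\eqref{eq:total} and then applying~\eqref{eq:frac} yields
\begin{align*}
\sum_{j=1}^m\len(T_j)
&\ge kQ\bigl(\gamma(x)+2\varphi(x)-4\eta\bigr)-(f+2)Z-(2C+2)k\\
&\ge(1+\ln2-10\eta)\,kQ\\
&>(1+\ln2-\eps)\,kQ.\qedhere
\end{align*}
\end{proof}

The theorem follows from Lemma~\ref{lem:frac} together with
Claims~\ref{cl:yes} and~\ref{cl:no}.
\end{proof}

\subsection{Hardness for Min-Max Cycle Cover}\label{sec:cor}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bi}]
Suppose that a polynomial-time algorithm for \MMCC, or for one of its
multi-depot variants, returns at most $\beta k$ cycles of length at most
$\alpha\cdot\mathrm{OPT}$ each, where $\alpha\beta<1+\ln2$.
Theorem~\ref{thm:main} is the case $\alpha=\rho$ and $\beta=1$. Choose an
integer $C\ge\max\{\alpha,\beta\}$ and $\eps>0$ with
$\alpha\beta\le1+\ln2-\eps$. Given an instance $(G,D)$ of
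Theorem~\ref{thm:gap}, we run the algorithm on the shortest-path metric of $G$
with $k=|D|$. In the multi-depot variants, we use $D$ as the set of depots.

In a yes-instance, there are $k$ disjoint cycles of length at most $Q$, each
with exactly one depot, that cover all points. They are feasible in every
variant, so $\mathrm{OPT}\le Q$. The output of the algorithm then expands into a
$(Ck,CQ)$-cover of $G$ of total length at most
$\alpha\beta kQ\le(1+\ln2-\eps)kQ$. A no-instance has no such cover. Inspecting
the output therefore distinguishes the two cases, and
$\mathrm P=\mathrm{NP}$.
\end{proof}

\section{Algorithm for the Total Length}\label{sec:alg}

We use the usual way of splitting a tree~\cite{EGKRS,KS} and include the short
argument.

\begin{proposition}\label{prop:split}
A tree with at least $Q$ edges can be split in polynomial time into
edge-disjoint subtrees that have between $Q$ and $3Q$ edges each.
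\end{proposition}
\begin{proof}
Root the tree. While it has more than $3Q$ edges, take a deepest vertex $v$ with
at least $Q$ edges below it. Each branch below $v$ has at most $Q$ edges,
including its edge to $v$. Hence some of these branches form, together with $v$,
a subtree with between $Q$ and $2Q$ edges. Split it off. The remainder is a tree
with more than $Q$ edges, and the final remainder is the last subtree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $K=\lceil1/\eps\rceil$ and $C=2K+6$, and let $G$ be the input graph. A tour
of length at most $Q$ visits at most $Q$ vertices, so $n=|V(G)|\le kQ$. If
$k\le2/\eps$, then $n$ is bounded and we find a $(k,Q)$-cover by exhaustive
search. We may thus assume that $Q\le\eps kQ/2$.

List all $n^{O(Q)}$ tours of length at most $Q$. Choose
$r=\lceil k\ln2\rceil\le k$ of them, $T_1,\dots,T_r$, one after the other, each
time maximizing the number of newly visited vertices. Since $G$ has a
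$(k,Q)$-cover, every choice visits at least a $1/k$-fraction of the vertices not
visited so far. The number $t$ of vertices left at the end therefore satisfies
$t\le(1-1/k)^rn\le kQ/2$.

As $G$ is connected, it has a spanning forest in which every tree contains
exactly one visited vertex. This forest has $t$ edges. Assign each of its trees
to one tour $T_j$ through its visited vertex, and let $t_j$ be the total number
of edges assigned to $T_j$. We treat each $j$ in one of two ways.

If $t_j\le KQ$, we insert into $T_j$ a traversal of each assigned tree. The new
tour has length at most $Q+2t_j\le CQ$.

If $t_j>KQ$, we take the union of the assigned trees and a spanning tree of the
support of $T_j$. This is a tree with at least $Q$ and at most $t_j+Q$ edges. We
split it by Proposition~\ref{prop:split} and double every piece. This gives at
most $t_j/Q+1$ tours, each of length at most $6Q$. Since $Q<\eps t_j$, their
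total length is at most $2t_j+2Q\le Q+(2+\eps)t_j$.

The resulting tours visit every vertex. There are at most $r+t/Q\le Ck$ of them,
and their total length is at most
\[
rQ+(2+\eps)t\le kQ\ln2+Q+\Bigl(1+\frac\eps2\Bigr)kQ\le(1+\ln2+\eps)kQ.\qedhere
\]
\end{proof}

\end{document}
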